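\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}
\usepackage{natbib}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{exam}{Example}
\newtheorem{defi}{Definition}
\newtheorem{assu}{Assumption}
\newtheorem{rema}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\hQ}{\widehat Q}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Exact Simultaneous Inference for Multi-Armed Qini Curves\\ without Smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The multi-armed Qini curve reports, for each budget, the gain from a learned rule for allocating several costly treatments. Its known limit theory covers one budget at a time and assumes a smooth allocation problem. We construct a bootstrap confidence band whose simultaneous coverage over all budgets is asymptotically exact. It needs two moments but no smoothness, density or no-ties condition, and its guarantee is uniform over the learned rule. Also without smoothness, we prove a functional central limit theorem in $L^1$ and a central limit theorem for areas under and between curves. Finally, we show that convergence in the uniform norm requires a continuously differentiable curve wherever spending varies across units. It therefore typically fails where the curve levels off, although the band remains exact.
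\end{abstract}

\section{Introduction}

A Qini curve \citep{radcliffe} shows how the gain from a targeting rule grows with the budget. \citet{swaw} extend it to several mutually exclusive treatments with unit-specific costs. Their main result (their Theorem 2) is that the estimate $\hQ(B)$ is asymptotically linear at a single budget $B$. It assumes bounded outcomes, a fixed learned rule, priority scores with a continuous density, and gains and costs that are continuously differentiable in the priority threshold. They leave open a functional central limit theorem and inference on areas between curves (their Remark 1). Budgets are usually chosen after looking at the curve, and tree-based rules produce ties, so it is useful to have statements that hold at all budgets at once and for any rule.

More is known for a single treatment. With unit costs, \citet{yadlowsky} prove a central limit theorem for area-type summaries of a fixed score, assuming more than two moments and a conditional effect of bounded variation. \citet{sun} treat uncertain costs at one budget. \citet{liimai} give uniform bands for sorted group effects in randomized experiments, and \citet{book} give bands that regard the thresholds as fixed. \citet{levis} study a different target, the curve of the oracle rule.

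The closest probabilistic results concern other curves. \citet{bkpp} show that the P--P process converges in $L^1$ exactly when the P--P curve is absolutely continuous. \citet{bkiq} show that uniform convergence of the integrated quantile process requires a continuous quantile function. \citet{bsv} show that supremum statistics can remain usable when uniform weak convergence fails. Their copula result concerns a fixed Lipschitz function whose derivatives are continuous almost everywhere.

Our main result, Theorem \ref{theo:band}, gives a band that covers the whole multi-armed curve with probability tending to exactly $1-\alpha$. The curve may have any number of kinks and an unbounded slope. The learned rule may change arbitrarily with the sample size, and need not converge. The band has width of order $n^{-1/2}$ at almost every budget, and it uses the half-sample replicates already computed for pointwise intervals. When the curve is Lipschitz, the ordinary constant-width bootstrap band is exact too.

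The reason is geometric. Near any budget, the graph of $\hQ$ is a random translate of the graph of $Q$, and the bootstrap graph is an independent translate of that. At a kink, the bootstrap gets the error at a given budget wrong, because it starts from a misplaced kink. A supremum over budgets does not depend on where exactly the kink lies.

The same picture answers the question left open by \citet{swaw}. Theorem \ref{theo:clt} shows that their expansion always holds at almost every budget, in $L^1$, and for areas. Theorem \ref{theo:sharp} shows exactly what smoothness the stronger modes of convergence need. Proofs are in the appendix.

\section{The Solution Path for a Learned Rule}

We use the framework of \citet{swaw}. The test sample $(X_i,W_i,Y_i)$, $i=1,\dots,n$, is drawn i.i.d.\ from $P$, with $W_i\in\{0,\dots,K\}$ and $Y_i=Y_i(W_i)$. Let
\[
e_k(x)=\PP[W=k\mid X=x],\qquad \mu_k(x)=\E[Y\mid X=x,W=k],\qquad \tau_k=\mu_k-\mu_0 .
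\]
The cost function $C:\mathcal X\to(0,\infty)^K$ is known. The estimate $\hat\tau:\mathcal X\to\R^K$ comes from an independent training sample, on which we condition, and may be any measurable function. Every $K$-vector is given a zeroth entry equal to $0$. We write $|\cdot|$ for the maximum norm, $P_n$ for the empirical measure, $\GG_n=\sqrt n(P_n-P)$ and
\[
h=n^{-1/2}.
\]

\begin{assu}\label{assu:pop}
The potential outcomes are independent of $W$ given $X$, $e_k(x)\ge\eta>0$ for all $k$ and $x$, and $\E[Y^2+|C(X)|^2]<\infty$.
\end{assu}

To state uniform results, let $\Delta(x)>0$ be the smallest nonzero gap $|C_k(x)-C_l(x)|$ with $0\le k,l\le K$.

\begin{defi}
The design $(P,C,\hat\tau)$ is \emph{fixed} if it does not depend on $n$. A sequence of designs is \emph{admissible} if $K$ and $\eta$ do not depend on $n$, $Y^2+|C(X)|^2$ is uniformly integrable, and $1/\Delta(X)$ is tight.
\end{defi}

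If $P$ and $C$ are fixed and satisfy Assumption \ref{assu:pop}, then \emph{every} sequence $\hat\tau=\hat\tau_n$ is admissible. We suppress the dependence of the design on $n$.

\subsection{Characterizing the Curve}

Consider the upper concave hull of the points $(C_k(x),\hat\tau_k(x))$, $k=0,\dots,K$. Let $0=k_0(x),\dots,k_{m_x}(x)$ be the vertices of its strictly increasing part, in order of cost, using the smallest label when points coincide. For a vector $y$ put $\nabla_jy=y_{k_j(x)}-y_{k_{j-1}(x)}$. The $j$-th upgrade has priority $\hat\rho_j(x)=\nabla_j\hat\tau(x)/\nabla_jC(x)>0$.

\begin{defi}
A thresholding rule $\pi=(\lambda,\gamma)\in\Pi=[0,\infty]\times[0,1]$ is defined by
\[
t^\pi_j(x)=\mathbf 1\{\hat\rho_j(x)>\lambda\}+\gamma\mathbf 1\{\hat\rho_j(x)=\lambda\},\qquad
\langle\pi(x),y\rangle=\sum_{j=1}^{m_x}t_j^\pi(x)\nabla_jy ,
\]
with $t^\pi_j(x)=0$ for $j>m_x$. Its cost is $\Psi(\pi)=\E\langle\pi(X),C(X)\rangle$ and its gain is $V(\pi)=\E\langle\pi(X),\tau(X)\rangle$.
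\end{defi}

These rules maximize the predicted gain under a budget constraint (\citealp{zemel}; \citealp[Theorem 1]{swaw}). Order $\Pi$ by decreasing $\lambda$ and then by increasing $\gamma$. This is a total order $\preceq$, and each $t_j^\pi(x)$ is nondecreasing in it. Moreover, for nonnegative integrable $R_j$,
\begin{equation}\label{eq:ivp}
\pi\mapsto\E\Big[\sum\nolimits_jt_j^\pi(X)R_j\Big]\quad\text{takes every value between its extremes},
\end{equation}
because $\gamma$ fills the jumps in $\lambda$.

Let $\bar B$ be the cost of the largest rule, and suppose $\bar B>0$. For $0<B<\bar B$ let $\pi_B$ be a rule of cost $B$; any two such rules agree almost surely. Let $\pi_B$ be the smallest rule for $B\le0$ and the largest for $B\ge\bar B$. The \emph{Qini curve} is $Q(B)=V(\pi_B)$, $B\in\R$. It has some regularity for free.

\begin{prop}\label{prop:ac}
Under Assumption \ref{assu:pop}, $Q$ is absolutely continuous. Along an admissible sequence its derivative $q$ is bounded in $L^1(\R)$, and $\sup_n\int(|q|-M)_+\to0$ as $M\to\infty$. If $2|\tau(X)|\le L\Delta(X)$ almost surely, then $Q$ is $L$-Lipschitz for every $\hat\tau$.
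\end{prop}

We set $q=0$ where the derivative does not exist. The Lipschitz case includes bounded outcomes with costs that depend only on the arm.

\section{Limit Theory for the Estimated Qini Curve}

\paragraph{Estimating the curve.} The doubly robust score \citep{rrz} is
\[
\Gamma_k=\mu_k(X)-\mu_0(X)+\Big(\frac{\mathbf 1\{W=k\}}{e_k(X)}-\frac{\mathbf 1\{W=0\}}{e_0(X)}\Big)\big(Y-\mu_W(X)\big).
\]
Let $\widehat\Gamma_i$ be its cross-fitted version \citep{dml}, using a fixed number of folds chosen independently of the data.

\begin{assu}\label{assu:nuis}
For each fold and each $k$, $\inf_x\hat e_k(x)\ge\eta/2$ with probability tending to one, the errors $\|\hat\mu_k-\mu_k\|_2$ and $\|\hat e_k-e_k\|_2$ are $o_p(1)$, and their product is $o_p(n^{-1/2})$.
\end{assu}

Our proofs also cover inverse propensity weighting with known propensities: replace $\mu$ by $0$ in $\Gamma$ and take $\widehat\Gamma=\Gamma$. Put
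\[
\widehat\Psi(\pi)=\frac1n\sum_i\langle\pi(X_i),C(X_i)\rangle,\qquad
\widehat V(\pi)=\frac1n\sum_i\langle\pi(X_i),\widehat\Gamma_i\rangle .
\]
Define $\hQ$ from $(\widehat\Psi,\widehat V)$ just as $Q$ was defined from $(\Psi,V)$. This continuous, piecewise linear function is the estimator of \citet{swaw}, with tied upgrades sharing one fraction $\gamma$.

\paragraph{Resampling the curve.} Draw a uniformly random subset $H$ of $\lfloor n/2\rfloor$ units. Let $P_H$ be its empirical measure, and compute $\hQ^*$ by averaging over $H$, with the same scores. Write
\[
Z_n=\sqrt n(\hQ-Q),\qquad Z_n^*=\sqrt n(\hQ^*-\hQ),\qquad \GG_n^*=\sqrt n(P_H-P_n).
\]

\subsection{A Functional Central Limit Theorem}

Let $c_B=\langle\pi_B(X),C(X)\rangle$, $g_B=\langle\pi_B(X),\Gamma\rangle$ and $\varphi_B=g_B-q(B)c_B$. For a fixed design, let $G=(G_c,G_g)$ be the continuous centered Gaussian process with the covariances of $B\mapsto(c_B,g_B)$, and put $Z=G_g-qG_c$.

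\begin{theo}\label{theo:clt}
Let Assumptions \ref{assu:pop} and \ref{assu:nuis} hold, and let $B_{\max}<\infty$.
\begin{enumerate}
\item[(a)] For a fixed design, $Z_n(B)=\GG_n\varphi_B+o_p(1)$ at every $B$ where $Q$ is differentiable, and hence at almost every $B$.
\item[(b)] For a fixed design, $\int_0^{B_{\max}}|Z_n(B)-\GG_n\varphi_B|\,dB=o_p(1)$, and $Z_n\rightsquigarrow Z$ in $L^1[0,B_{\max}]$.
\item[(c)] Along any admissible sequence, and for any bounded measurable $w$,
\[
\int_0^{B_{\max}}w(B)Z_n(B)\,dB=\GG_n\varphi_w+o_p(1),\qquad \varphi_w=\int_0^{B_{\max}}w(B)\varphi_B\,dB .
\]
\end{enumerate}
All three expansions also hold with $(Z_n^*,\GG_n^*)$ in place of $(Z_n,\GG_n)$.
\end{theo}

Part (a) recovers the expansion of \citet{swaw}: under their assumptions $Q$ is differentiable at $B$, and $q(B)$ is their ratio $V'/\Psi'$. The idea in part (b), that absolute continuity suffices to linearize a composition in $L^1$, is that of \citet[Lemma 1]{bkpp}. Here absolute continuity is automatic.

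\subsection{When Stronger Convergence Holds}

Let $\sigma^2(B)=\Var(c_B)$. This continuous function vanishes only if $\pi_B$ spends the same amount on almost every unit.

\begin{theo}\label{theo:sharp}
Let Assumptions \ref{assu:pop} and \ref{assu:nuis} hold for a fixed design, and let $J$ be an open interval on which $\sigma>0$.
\begin{enumerate}
\item[(a)] $Z_n$ converges weakly in $C(I)$ for every compact interval $I\subset J$ if and only if $Q$ is continuously differentiable on $J$.
\item[(b)] $\sup_I|Z_n|=O_p(1)$ for every such $I$ if and only if $Q$ is locally Lipschitz on $J$.
\item[(c)] Suppose $Q$ is Lipschitz near $B\in J$. Then $Z_n(B)$ converges weakly to a law with mean zero if and only if $Q$ is differentiable at $B$.
\item[(d)] Suppose $Q$ is Lipschitz. Then $Z_n$ converges weakly in $C[0,B_{\max}]$ for every $B_{\max}$ if and only if $Q$ is continuously differentiable on $\{\sigma>0\}$.
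\end{enumerate}
\end{theo}

\begin{exam}[The plateau]\label{ex:kink}
Let $K=1$, $C\equiv1$, $X\sim U[-1,1]$, $\hat\tau(x)=x$ and $\tau(x)=x+\theta$ with $\theta\ne0$. Then $Q(B)=(1+\theta)B-B^2$ on $[0,1/2]$, and $Q$ is constant afterwards. Since $\sigma(1/2)=1/2$, there is no centered normal limit at $B=1/2$, and no limit in $C[0,B_{\max}]$ for $B_{\max}>1/2$. Such a kink appears whenever the true marginal gain is nonzero at the point where the rule stops spending.
\end{exam}

\begin{exam}[Cheap units]\label{ex:cusp}
With the same $X$, let $C(x)=|x|$, $\hat\tau(x)=|x|(2+x)$ and $\tau\equiv1$. Then $Q(B)=\frac12+\operatorname{sign}(B-\frac14)|B-\frac14|^{1/2}$ on $[0,1/2]$. By part (b), $\hQ$ is not even uniformly $\sqrt n$-consistent.
\end{exam}

\section{Exact Simultaneous Confidence Bands}

Example \ref{ex:kink} rules out deriving a band from a uniform central limit theorem. Example \ref{ex:cusp} shows that a general band must widen where the curve is steep. For a bounded continuous $f$, let $f_r^+(B)$ and $f_r^-(B)$ be its maximum and minimum on $[B-rh,B+rh]$. Define two local envelopes and a local slope by
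\[
f^\pm(B)=\int_0^1f_r^\pm(B)\,dr,\qquad
S_f(B)=\sup_{r\ge1}\frac{f_r^+(B)-f_r^-(B)}{2hr^2}.
\]
Fix a continuous nondecreasing $\psi:[0,\infty)\to(0,\infty)$ with $\psi(s)/s\to\infty$, such as $\psi(s)=1+s\log(1+s)$.

\begin{defi}
For $t\ge0$, the \emph{adaptive band} of radius $t$ around $f$ is
\[
\mathcal B_t(f;B)=\big[f^-(B)-th\,\psi(S_f(B)),\ \ f^+(B)+th\,\psi(S_f(B))\big].
\]
The \emph{plain band} is $\mathcal B_t(f;B)=[f(B)-th,\ f(B)+th]$. For either kind, let $D(f_0,f)$ be the smallest $t$ such that $f_0(B)\in\mathcal B_t(f;B)$ for all $B\ge0$. Let $\hat t$ be the $(1-\alpha)$-quantile of $D(\hQ,\hQ^*)$ given the data, where $0<\alpha<1$.
\end{defi}

Some noise is needed for exactness, since a band covers with probability one when $Y\equiv0$ and $\widehat\Gamma\equiv0$. Let $\sigma_0^2(x)=\Var[Y\mid X=x,W=0]$.

\begin{assu}\label{assu:noise}
$\inf_n\bar B>0$ and $1/\sigma_0^2(X)$ is tight. For a fixed design, this only asks that $\sigma_0^2(X)>0$ almost surely.
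\end{assu}

\begin{theo}\label{theo:band}
Let Assumptions \ref{assu:pop}--\ref{assu:noise} hold along an admissible sequence.
\begin{enumerate}
\item[(a)] For the adaptive band, $\hat t=O_p(1)$ and
\begin{equation}\label{eq:cover}
\PP\big[Q(B)\in\mathcal B_{\hat t}(\hQ;B)\text{ for all }B\ge0\big]\to1-\alpha .
\end{equation}
\item[(b)] The same holds for the plain band if $Q$ is Lipschitz with a constant free of $n$.
\item[(c)] For a fixed design, the adaptive band has width
\[
n^{-1/2}\big\{|q(B)|+2\hat t\,\psi(|q(B)|)+o_p(1)\big\}
\]
at every $B$ where $Q$ is differentiable. Its width is $O_p(n^{-1/2})$ uniformly on any compact interval near which $Q$ is Lipschitz.
\end{enumerate}
Parts (a) and (b) hold jointly for finitely many curves computed on the same sample and the same half-samples, with $D$ replaced by its maximum over the curves. Without Assumption \ref{assu:noise}, the bands of radius $\hat t+\eps$ have asymptotic coverage at least $1-\alpha$, for every $\eps>0$.
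\end{theo}

Because the sequence is arbitrary, \eqref{eq:cover} is a uniform statement. For example, for fixed $P$ and $C$ and any $b>0$, it holds uniformly over all measurable $\hat\tau$ with $\bar B\ge b$.

\section{Hypothesis Tests for Comparing Targeting Strategies}

Let $Q_1$ and $Q_2$ come from two rules, evaluated on the same sample and the same half-samples. This includes comparing all arms with a subset of arms, since setting $\hat\tau_k\equiv-1$ removes arm $k$. Subscripts $1$ and $2$ refer to the two curves.

\begin{prop}\label{prop:compare}
Let Assumptions \ref{assu:pop} and \ref{assu:nuis} hold.
\begin{enumerate}
\item[(a)] \emph{(Area between curves.)} Suppose both designs are admissible and $\liminf\Var(\varphi_{w,1}-\varphi_{w,2})>0$. Let $\hat t$ be the conditional $(1-\alpha)$-quantile of $|\int w(Z_{n,1}^*-Z_{n,2}^*)|$, with all integrals over $[0,B_{\max}]$. Then $\int w(\hQ_1-\hQ_2)$ is asymptotically normal, and $\int w(\hQ_1-\hQ_2)\pm h\hat t$ covers $\int w(Q_1-Q_2)$ with probability tending to $1-\alpha$.
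\item[(b)] \emph{(Paired band.)} Suppose both designs are fixed, both curves are Lipschitz, and every $B>0$ has a neighborhood on which at least one of them is continuously differentiable. Suppose the $L^1_{\rm loc}$ limit of $Z_{n,1}-Z_{n,2}$ is not almost surely zero. Let $\hat t$ be the conditional $(1-\alpha)$-quantile of $\sup_B|Z_{n,1}^*-Z_{n,2}^*|$. Then $\hQ_1-\hQ_2\pm h\hat t$ covers $Q_1-Q_2$ at all budgets with probability tending to $1-\alpha$.
\end{enumerate}
\end{prop}

\begin{rema}
Outside the conditions of part (b), subtracting the joint adaptive bands of Theorem \ref{theo:band} still gives a valid simultaneous band for $Q_1-Q_2$. It may be conservative, and we do not obtain an exact band for differences in that generality. As in \citet{swaw}, costs are known throughout and the target is the curve of the learned rule. All our guarantees are asymptotic.
\end{rema}

\begin{thebibliography}{99}
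\bibitem[Beare and Kaji(2026a)]{bkpp} B.~K. Beare and T.~Kaji. Convergence in distribution of the P--P process in $L^1[0,1]$. arXiv:2601.18390, 2026a.
\bibitem[Beare and Kaji(2026b)]{bkiq} B.~K. Beare and T.~Kaji. The integrated quantile process under heavy tails. arXiv:2612.17959, 2026b.
\bibitem[B\"ucher and Kojadinovic(2019)]{bk} A.~B\"ucher and I.~Kojadinovic. A note on conditional versus joint unconditional weak convergence in bootstrap consistency results. \emph{J. Theoret. Probab.}, 2019.
\bibitem[B\"ucher et~al.(2014)]{bsv} A.~B\"ucher, J.~Segers and S.~Volgushev. When uniform weak convergence fails: Empirical processes for dependence functions and residuals via epi- and hypographs. \emph{Ann. Statist.}, 2014.
\bibitem[Chernozhukov et~al.(2014)]{cck} V.~Chernozhukov, D.~Chetverikov and K.~Kato. Anti-concentration and honest, adaptive confidence bands. \emph{Ann. Statist.}, 2014.
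\bibitem[Chernozhukov et~al.(2018)]{dml} V.~Chernozhukov, D.~Chetverikov, M.~Demirer, E.~Duflo, C.~Hansen, W.~Newey and J.~Robins. Double/debiased machine learning for treatment and structural parameters. \emph{Econom. J.}, 2018.
\bibitem[Chernozhukov et~al.(2024)]{book} V.~Chernozhukov, C.~Hansen, N.~Kallus, M.~Spindler and V.~Syrgkanis. \emph{Applied Causal Inference Powered by ML and AI}. arXiv:2403.02467, 2024.
\bibitem[Davydov et~al.(1998)]{dls} Yu.~A. Davydov, M.~A. Lifshits and N.~V. Smorodina. \emph{Local Properties of Distributions of Stochastic Functionals}. AMS, 1998.
\bibitem[Levis et~al.(2024)]{levis} A.~W. Levis, E.~Ben-Michael and E.~H. Kennedy. Intervention effects based on potential benefit. arXiv:2405.08727, 2024.
\bibitem[Li and Imai(2023)]{liimai} M.~L. Li and K.~Imai. Statistical performance guarantee for subgroup identification with generic machine learning. arXiv:2310.07973, 2023.
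\bibitem[Radcliffe(2007)]{radcliffe} N.~J. Radcliffe. Using control groups to target on predicted lift. \emph{Direct Marketing Analytics Journal}, 2007.
\bibitem[Robins et~al.(1994)]{rrz} J.~M. Robins, A.~Rotnitzky and L.~P. Zhao. Estimation of regression coefficients when some regressors are not always observed. \emph{J. Amer. Statist. Assoc.}, 1994.
\bibitem[Sun et~al.(2021)]{sun} H.~Sun, E.~Munro, G.~Kalashnov, S.~Du and S.~Wager. Treatment allocation under uncertain costs. arXiv:2103.11066, 2021.
\bibitem[Sverdrup et~al.(2025)]{swaw} E.~Sverdrup, H.~Wu, S.~Athey and S.~Wager. Qini curves for multi-armed treatment rules. \emph{J. Comput. Graph. Statist.}, 2025. arXiv:2306.11979.
\bibitem[van~der Vaart(1998)]{vdv} A.~W. van~der Vaart. \emph{Asymptotic Statistics}. Cambridge University Press, 1998.
\bibitem[Yadlowsky et~al.(2021)]{yadlowsky} S.~Yadlowsky, S.~Fleming, N.~Shah, E.~Brunskill and S.~Wager. Evaluating treatment prioritization rules via rank-weighted average treatment effects. arXiv:2111.07966, 2021.
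\bibitem[Zemel(1980)]{zemel} E.~Zemel. The linear multiple choice knapsack problem. \emph{Oper. Res.}, 1980.
\end{thebibliography}

\appendix
\section{Proofs}

Along an admissible sequence, $\mu_W(X)^2\le\E[Y^2\mid X,W]$ is uniformly integrable. By overlap, $\E[\mu_k^2;|\mu_k|>M]\le\eta^{-1}\E[\mu_W^2;|\mu_W|>M]$. Hence $|\tau(X)|^2$ and $|\Gamma|^2$ are uniformly integrable too. Also $\E[\Gamma\mid X]=\tau(X)$.

\subsection{Proof of Proposition \ref{prop:ac}}

Let $N_\pi=\sum_jt_j^\pi(X)\in[0,K]$. For $\pi\preceq\pi'$ and any vector $y$,
\begin{equation}\label{eq:steps}
|\langle\pi'(X)-\pi(X),y\rangle|\le2|y|(N_{\pi'}-N_\pi),\qquad
\Psi(\pi')-\Psi(\pi)\ge\E[\Delta(X)(N_{\pi'}-N_\pi)].
\end{equation}
So for any random variable $R\ge0$ and any $M\ge0$,
\begin{equation}\label{eq:split}
\E[R(N_{\pi'}-N_\pi)]\le M\{\Psi(\pi')-\Psi(\pi)\}+\E[R(N_{\pi'}-N_\pi);R>M\Delta].
\end{equation}
Suppose $R$ is uniformly integrable. Since $1/\Delta$ is tight, $\sup_n\PP[R>M\Delta]\to0$, and so $r(M)=K\sup_n\E[R;R>M\Delta]\to0$ as $M\to\infty$.

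Take $R=2|\tau(X)|$. The function $\Lambda(u)=\E[RN_{\pi_u};R>M\Delta]$ is nondecreasing, with total increase at most $r(M)$. For $u<u'$,
\[
|Q(u')-Q(u)|\le M(u'-u)+\Lambda(u')-\Lambda(u).
\]
Summing over disjoint intervals and choosing $M$ large gives absolute continuity. Also $|q|\le M+\Lambda'$ almost everywhere, so $\int(|q|-M)_+\le r(M)$. The choice $M=0$ bounds $\|q\|_1$, and the choice $M=L$ gives the last claim. \qed

\medskip
Taking $R=|\Gamma|^2+|C(X)|^2$ in \eqref{eq:split} and using \eqref{eq:steps} gives a nondecreasing $\omega$, free of $n$ and with $\omega(0+)=0$, such that
\begin{equation}\label{eq:modulus}
\|\langle\pi'(X)-\pi(X),y\rangle\|_2\le\omega(|\Psi(\pi')-\Psi(\pi)|)\qquad\text{for }y=C(X)\text{ and }y=\Gamma .
\end{equation}

\subsection{The Estimated Curve as a Displacement}

Let $\mathcal C$ be the space of continuous functions $\R\to\R^2$ that vanish on $(-\infty,0]$ and are constant beyond $\sup_n\bar B<\infty$, with the supremum norm.

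\begin{defi}
A sequence of bounded continuous functions $f_n:\R\to\R$ is a \emph{displacement of $Q$ by $(a,v)\in\mathcal C$} if the Hausdorff distance between the graph of $f_n$ and the set
\[
\{(u+ha(u),\ Q(u)+hv(u)):u\in\R\}
\]
is $o(h)$. Here $Q$ may depend on $n$, but $(a,v)$ does not.
\end{defi}

Since $a$ and $v$ are bounded and uniformly continuous, a displacement can be written as
\begin{equation}\label{eq:rep}
f_n(B)=Q(B-ha_n(B))+hv_n(B),\qquad (a_n,v_n)\to(a,v)\text{ uniformly on }\R .
\end{equation}

\begin{lemm}\label{lemm:disp}
Let Assumptions \ref{assu:pop} and \ref{assu:nuis} hold along an admissible sequence. Let $\hQ^*$ and $\hQ^{**}$ use independent half-samples $H$ and $H'$. Every subsequence has a further subsequence along which the samples can be realized on one probability space, together with i.i.d.\ centered Gaussian elements $G,G^*,G^{**}$ of $\mathcal C$, so that almost surely:
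\begin{enumerate}
\item[(i)] $\GG_n(c_B,g_B)\to G(B)$ and $\GG_n^*(c_B,g_B)\to G^*(B)$, uniformly in $B$;
\item[(ii)] $\hQ$, $\hQ^*$ and $\hQ^{**}$ are displacements of $Q$ by $G$, $G+G^*$ and $G+G^{**}$.
\end{enumerate}
The covariances of $G=(G_c,G_g)$ are the limits of those of $(c_B,g_B)$. The lemma holds jointly for finitely many curves.
\end{lemm}

\begin{proof}
\textit{Step 1: Maximal inequalities.}
For a class $\mathcal F$ with envelope $F$ and $L^2$ bracketing numbers $N_{[\,]}$, put $\ell(\eps)=\{1+\log N_{[\,]}(\eps)\}^{1/2}$. We use Corollary 19.35 and Lemma 19.34 of \citet{vdv}. They state that, for every sample size $m$ and up to universal constants,
\[
\E\|\GG_m\|_{\mathcal F}\lesssim\int_0^{\|F\|_2}\ell,\qquad
\E\|\GG_m\|_{\mathcal F}\lesssim\int_0^\delta\ell+\sqrt m\,\E\big[F;F>\sqrt m\,\delta/\ell(\delta)\big],
\]
where the second bound requires $\|f\|_2<\delta$ on $\mathcal F$.

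Let $y$ be a vector-valued function of one observation, and consider $f_\pi=\langle\pi(X),y\rangle$, with envelope $|y|$. All rules between $\pi$ and $\pi'\succeq\pi$ lie in the bracket with lower end $\sum_j\{t_j^\pi(\nabla_jy)_+-t_j^{\pi'}(\nabla_jy)_-\}$ and upper end obtained by exchanging $\pi$ and $\pi'$. Its squared $L^2$ width is at most $4K\E[|y|^2(N_{\pi'}-N_\pi)]$. By \eqref{eq:ivp} we can cut $\Pi$ into pieces on which these bounds are equal, which gives $N_{[\,]}(\eps\|y\|_2)\le1+4K^2/\eps^2$. The first inequality yields
\begin{equation}\label{eq:max}
\E\sup_\pi|\GG_mf_\pi|\le\kappa_K\|y\|_2 ,
\end{equation}
with $\kappa_K$ depending only on $K$.

Now take $y=C(X)$ or $y=\Gamma$, and apply the second inequality to the differences $f_\pi-f_{\pi'}$ of norm below $\delta$. The integral tends to zero with $\delta$, uniformly in $n$. For fixed $\delta$, the last term tends to zero because $|y|^2$ is uniformly integrable. With \eqref{eq:modulus} we obtain, for $A=\{1,\dots,n\}$, $H$ or $H'$ and any $\delta_n\to0$,
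\begin{equation}\label{eq:equi}
\sup_{|\Psi(\pi)-\Psi(\pi')|\le\delta_n}\sqrt n\,|(P_A-P)(f_\pi-f_{\pi'})|=o_p(1).
\end{equation}

\textit{Step 2: Estimated scores.}
Fix a fold, and condition on $A$, on the fold assignment and on the data outside the fold. We have $\widehat\Gamma_k-\Gamma_k=\chi_k-\chi_0$, where
\[
\chi_k=(\hat\mu_k-\mu_k)\Big(1-\frac{\mathbf 1\{W=k\}}{\hat e_k}\Big)+\mathbf 1\{W=k\}(Y-\mu_k)\Big(\frac1{\hat e_k}-\frac1{e_k}\Big).
\]
Work on the event that all $\hat e_k\ge\eta/2$. The last factor is then bounded and tends to zero in $L^2$, and it multiplies a uniformly square integrable variable. So $\|\chi_k\|_2=o_p(1)$. Moreover $\E[\chi_k\mid X]=(\hat\mu_k-\mu_k)(\hat e_k-e_k)/\hat e_k$ has $L^1$ norm $o_p(n^{-1/2})$. Apply \eqref{eq:max} with $y=\widehat\Gamma-\Gamma$ to the units of $A$ in the fold, add the mean, and sum over folds. This gives
\begin{equation}\label{eq:score}
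\sup_\pi\sqrt n\,|P_A\langle\pi(X),\widehat\Gamma-\Gamma\rangle|=o_p(1).
\end{equation}

\textit{Step 3: Gaussian limits.}
By \eqref{eq:modulus} and the Arzel\`a--Ascoli theorem, pass to a subsequence on which $\bar B$ and the covariance function of $(c_B,g_B)$ converge. We have
\[
\GG_n^*f=n^{-1/2}\sum_i\xi_i(f_i-Pf),\qquad \xi_i=\frac n{|H|}\mathbf 1\{i\in H\}-1 .
\]
Define $\xi'$ from $H'$ in the same way. The vectors $\mathbf 1,\xi,\xi'$ have bounded entries, and their Gram matrix divided by $n$ tends to the identity in probability. Given $H$ and $H'$, Lindeberg's theorem therefore gives finite-dimensional convergence of the three processes $B\mapsto\sqrt n(P_A-P)(c_B,g_B)$ to $(G,G+G^*,G+G^{**})$. This also works jointly for several curves.

By \eqref{eq:equi}, these processes are uniformly within $o_p(1)$ of their linear interpolants on a grid of vanishing mesh, and the interpolants are tight in $\mathcal C$. Apply Skorokhod's representation to the interpolants together with all the error terms above. The other variables, finitely many real numbers for each $n$, can then be drawn from their conditional laws. This gives (i). By \eqref{eq:equi} and \eqref{eq:score}, it also gives
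\begin{equation}\label{eq:param}
\sup_{\pi\in\Pi}\big|\sqrt n\big(\widehat\Psi(\pi)-\Psi(\pi),\ \widehat V(\pi)-V(\pi)\big)-G(\Psi(\pi))\big|\to0
\end{equation}
almost surely, and the analogous statements for the half-samples.

\textit{Step 4: Graphs.}
The graph of $Q$ consists of the points $(\Psi(\pi),V(\pi))$, $\pi\in\Pi$, and two horizontal rays attached at the extreme rules. The graph of $\hQ$ is built in the same way from $(\widehat\Psi,\widehat V)$. Match points with the same $\pi$, and match points on the rays by their distance from the end of the ray. Since $G$ is zero to the left of $0$ and constant to the right of $\lim\bar B$, (ii) follows from \eqref{eq:param}.
\end{proof}

To prove a convergence or tightness statement, it suffices to prove it along a further subsequence of every subsequence. We therefore use the realization in Lemma \ref{lemm:disp} from now on.

\subsection{Proof of Theorem \ref{theo:clt}}

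Let $f_n$ be a displacement by $(a,v)$, and put $z_n=(f_n-Q)/h$. By \eqref{eq:rep},
\begin{equation}\label{eq:zn}
z_n(B)=v_n(B)+\frac{Q(B-ha_n(B))-Q(B)}h=v_n(B)+\int_0^{-a_n(B)}q(B+hx)\,dx .
\end{equation}
We show that $z_n-(v-qa)\to0$ in each of the three senses. Taking $f_n=\hQ$ and using Lemma \ref{lemm:disp}(i) then gives the claims for $Z_n$. Taking $f_n=\hQ^*$ and subtracting gives those for $Z_n^*$.

(a) This follows from \eqref{eq:zn} and the definition of the derivative.

(b) Take $\kappa>\sup|a|$. For large $n$,
\[
|z_n(B)-v_n(B)+q(B)a_n(B)|\le\int_{-\kappa}^\kappa|q(B+hx)-q(B)|\,dx .
\]
The integral of the right side over $B$ tends to zero, because translation is continuous in $L^1$.

(c) Now $q$ depends on $n$, so we move the translation onto $w$. Fix $\eps>0$. Partition $[0,B_{\max}]$ into finitely many intervals $I$ of positive length, with constants $a_I$ such that $a$ and, for large $n$, $a_n$ are within $\eps$ of $a_I$ on $I$. For $B\in I$,
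\begin{gather*}
z_n(B)-v_n(B)+q(B)a(B)=\int_0^{-a_I}\{q(B+hx)-q(B)\}\,dx+R_n(B),\\
|R_n(B)|\le\eps|q(B)|+\int_{-a_I-\eps}^{-a_I+\eps}|q(B+hx)|\,dx .
\end{gather*}
For large $n$, no point lies in more than two of the $O(h)$-enlargements of the intervals $I$. So this bound on $|R_n|$ has integral at most $5\eps\|q\|_1$.

Put $w_I=w\mathbf 1_I$. Integrated against $w_I$, the first term on the right equals
\[
\int_0^{-a_I}\!\int_\R q(B)\{w_I(B-hx)-w_I(B)\}\,dB\,dx .
\]
The inner integral is at most $M\|w_I(\cdot-hx)-w_I\|_1+2\|w\|_\infty\int(|q|-M)_+$ in absolute value. Let $n\to\infty$, then $M\to\infty$ using Proposition \ref{prop:ac}, and finally $\eps\to0$. \qed

\subsection{Proof of Theorem \ref{theo:sharp}}

\textit{Step 1: Sufficiency.}
Parts (a) and (b) follow from \eqref{eq:zn}, and part (c) from Theorem \ref{theo:clt}(a). For (d), continuity implies that almost surely $G_c$ vanishes on all of $\{\sigma=0\}$. So $\{B\le B_{\max}:|G_c(B)|\ge\eps\}$ is a compact subset of $\{\sigma>0\}$, and on it $Z_n\to Z$ uniformly by \eqref{eq:zn}. On the rest of $[0,B_{\max}]$ we have $|Z_n-Z|\le2L\eps+o(1)$, where $L$ is the Lipschitz constant.

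\textit{Step 2: Necessity in (a), (b) and (d).}
Let $\sigma(B_0)>0$, with $B_0$ interior to a compact interval $I$. We know that $Z_n\rightsquigarrow Z$ in $L^1(I)$. Closed balls of $L^\infty(I)$ and compact subsets of $C(I)$ are closed in $L^1(I)$. By the portmanteau theorem, if $\sup_I|Z_n|=O_p(1)$ then $Z\in L^\infty(I)$ almost surely. Likewise, if $Z_n$ converges weakly in $C(I)$, then almost surely $Z$ agrees almost everywhere on $I$ with a continuous function.

Choose such a realization that also has $G_c(B_0)\ne0$. Near $B_0$ we have $q=(G_g-Z)/G_c$. So $q$ is essentially bounded there in the first case, and has a continuous version in the second.

\textit{Step 3: Necessity in (c).}
Let $d_s(x)=\{Q(B+sx)-Q(B)\}/s$. These functions are eventually equi-Lipschitz on compact sets. Let $\mathcal D$ be the set of their locally uniform limit points as $s\downarrow0$. It is invariant under $d\mapsto d(\lambda\,\cdot)/\lambda$ for $\lambda>0$. Each $d\in\mathcal D$ is a limit along a subsequence of $s=n^{-1/2}$, because consecutive ratios of that sequence tend to one.

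Put $U=-G_c(B)$, and write $G_g(B)=bU+U'$ with $U'$ independent of $U$. For $d\in\mathcal D$ let $\tilde d(x)=d(x)+bx$. By \eqref{eq:zn}, $\tilde d(U)+U'$ is a subsequential limit in law of $Z_n(B)$. Suppose $Z_n(B)$ has a limit law with mean zero. Then there is $\varsigma\ge0$ such that, for all $d\in\mathcal D$ and $\lambda>0$,
\[
\E\tilde d(\lambda U)=0,\qquad \E\big[\tilde d(\lambda U)^2-\varsigma^2(\lambda U)^2\big]=0 .
\]
By uniqueness of Laplace transforms, a continuous even function of polynomial growth vanishes if it has mean zero under every centered normal law. The first identity thus makes $\tilde d$ odd, and the second gives $\tilde d(x)^2=\varsigma^2x^2$. By continuity, $\tilde d$ is one of the two functions $\pm\varsigma x$.

So $d_s(1)$ has at most two limit points. Being continuous in $s$, it has only one. Hence $\mathcal D$ consists of a single linear function, and $Q$ is differentiable at $B$. \qed

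\subsection{Proof of Theorem \ref{theo:band}}

We first express $D$ through magnified curves. For a bounded continuous $p:\R\to\R$, let $p_r^+$ and $p_r^-$ be its maximum and minimum on $[-r,r]$, and put
\[
m^\pm(p)=\int_0^1p_r^\pm\,dr,\qquad
s(p)=\sup_{r\ge1}\frac{p_r^+-p_r^-}{2r^2},\qquad
\Phi(p)=\frac{\max\{m^-(p),\,-m^+(p),\,0\}}{\psi(s(p))}.
\]
Note that $\Phi(p)=0$ when $p(0)=0$. For the adaptive band, and curves that vanish on $(-\infty,0]$, we therefore have
\begin{equation}\label{eq:D}
D(f_0,f)=\sup_{B\in\R}\Phi\Big(x\mapsto\frac{f(B+hx)-f_0(B)}h\Big).
\end{equation}
Call $p$ and $\tilde p$ \emph{$\eps$-close} if every point $(x,y)$ of either graph is within $\eps(1+|x|)$, in the maximum norm, of a point of the other graph.

\begin{lemm}\label{lemm:phi}
Let $\kappa\ge1$, and suppose the graph of $p$ meets $[-\kappa,\kappa]^2$. Then
\begin{equation}\label{eq:phibound}
\Phi(p)\le\{\kappa+2\kappa^2s(p)\}/\psi(s(p)).
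\end{equation}
Moreover, $|\Phi(p)-\Phi(\tilde p)|\to0$ as $\eps\to0$, uniformly over such $p$ and all $\tilde p$ that are $\eps$-close to $p$.
\end{lemm}

\begin{proof}
The oscillation of $p$ on $[-\kappa,\kappa]$ is at most $2\kappa^2s(p)$. So $|m^\pm(p)|\le\kappa+2\kappa^2s(p)$, which gives \eqref{eq:phibound}.

Let $\eps\le1/2$. Closeness gives $p_r^+\le\tilde p^+_{r+\eps(1+r)}+\eps(1+r)$, and a matching lower bound on $p_r^-$. Using these for $r\ge1$ and for $r\le1$ respectively,
\begin{gather*}
s(p)\le(1+2\eps)^2s(\tilde p)+2\eps,\\
m^+(p)\le\int_{2\eps}^{1+2\eps}\tilde p_r^+\,dr+2\eps\le m^+(\tilde p)+2\eps\{1+8s(\tilde p)\}.
\end{gather*}
The second bound also holds for $-m^-$, and all bounds hold with $p$ and $\tilde p$ exchanged. So the triples $(m^+,m^-,s)$ of $p$ and $\tilde p$ differ by at most an absolute constant times $\eps\{1+s(p)\}$.

If $s(p)$ is large, then so is $s(\tilde p)$, and both values of $\Phi$ are small because $\psi(s)/s\to\infty$. If $s(p)$ is bounded, the triples lie in a compact set, on which $\Phi$ is a uniformly continuous function of the triple.
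\end{proof}

We now prove the theorem, starting with the adaptive band. For $(a,v)\in\mathcal C$ and $u\in\R$ define
\[
p_u^{a,v}(x)=\frac{Q(u+hx-ha(u))-Q(u)}h+v(u),\qquad F_n(a,v)=\sup_{u\in\R}\Phi(p_u^{a,v}).
\]
The graph of $p_u^{a,v}$ passes through $(a(u),v(u))$. By Lemma \ref{lemm:phi}, the nonrandom functionals $F_n$ are continuous on $\mathcal C$, and they are bounded on bounded sets uniformly in $n$. They need not converge.

\medskip
\textit{Step 1: Only the relative displacement matters.}
Let $f_n^0$ and $f_n^1$ be displacements by $(a_0,v_0)$ and $(a_1,v_1)$, and put $(a,v)=(a_1-a_0,v_1-v_0)$. With $D$ as in \eqref{eq:D}, we claim that
\begin{equation}\label{eq:invariance}
D(f_n^0,f_n^1)=F_n(a,v)+o(1).
\end{equation}
Choose $\eps_n\to0$ so that both Hausdorff distances are below $\eps_nh$. Say that $B$ and $u$ are matched if $(B,f_n^0(B))$ is within $\eps_nh$ of $(u+ha_0(u),Q(u)+hv_0(u))$. Every $B$ has a match, and so does every $u$.

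For a matched pair, let $\tilde p(x)=\{f_n^1(B+hx)-f_n^0(B)\}/h$. Its graph is within Hausdorff distance $2\eps_n$ of the set of points
\[
\Big(\frac{u'-u}h+a_1(u')-a_0(u),\ \ \frac{Q(u')-Q(u)}h+v_1(u')-v_0(u)\Big),\qquad u'\in\R .
\]
Replacing $(a_1,v_1)(u')$ by $(a_1,v_1)(u)$ turns this set into the graph of $p_u^{a,v}$. Let $\varpi$ be the modulus of continuity of $(a_1,v_1)$, and let $\kappa=1+\sup|a_0|+\sup|a_1|$. For large $n$, a point with abscissa $x$ on either graph is then within
\[
2\eps_n+\varpi\big(h(|x|+\kappa)\big)
\]
of the other graph. Since $\varpi$ is bounded and $\varpi(0+)=0$, this is $o(1)(1+|x|)$ uniformly in $x$. Thus $\tilde p$ and $p_u^{a,v}$ are $o(1)$-close, uniformly over matched pairs. Lemma \ref{lemm:phi} gives \eqref{eq:invariance}.

The curve $Q$ is its own displacement by zero. So Lemma \ref{lemm:disp} and \eqref{eq:invariance} show that
\begin{equation}\label{eq:three}
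\big(D(Q,\hQ),\,D(\hQ,\hQ^*),\,D(\hQ,\hQ^{**})\big)=\big(F_n(G),F_n(G^*),F_n(G^{**})\big)+o(1).
\end{equation}
The variables on the right are i.i.d.\ and tight. Along a further subsequence their common law converges to some law $\mathcal L$.

\medskip
\textit{Step 2: $\mathcal L$ has no atoms.}
As in \citet{cck}, an anti-concentration bound takes the place of an explicit limit law. We obtain it from the noise in the control arm, which moves all gains in one direction and leaves costs alone. Let $\zeta=-\mathbf 1\{W=0\}(Y-\mu_0(X))$. Then $\E[\zeta\mid X]=0$ and $\E[\Gamma_k\zeta\mid X]=\sigma_0^2(X)$ for $k\ge1$. Hence
\[
\Cov(c_u,\zeta)=0,\qquad \Cov(g_u,\zeta)=\E[t_1^{\pi_u}(X)\sigma_0^2(X)].
\]
Since $c_u\le|C(X)|\,t_1^{\pi_u}(X)$, the Cauchy--Schwarz inequality gives $\E t_1^{\pi_u}(X)\ge\min(u,\bar B)^2/\E|C(X)|^2$ for $u>0$. Also, for every $\eps>0$,
\[
\Cov(g_u,\zeta)\ge\eps\big\{\E t_1^{\pi_u}(X)-\PP[\sigma_0^2(X)<\eps]\big\}.
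\]
By Assumption \ref{assu:noise}, for each $u_0>0$ this covariance is bounded away from zero, uniformly in $n$ and $u\ge u_0$. Pass to a subsequence on which $\GG_n\zeta$ has a Gaussian limit jointly with $G$, and standardize that limit. We can then write
\[
G_g(u)=G_g^\circ(u)+b(u)\xi,\qquad \inf_{u\ge u_0}b(u)>0\ \text{ for every }u_0>0,
\]
where $\xi$ is standard normal and independent of $(G_c,G_g^\circ)$.

Write $p_u$ for $p_u^{a,v}$ with $(a,v)=G$, and fix $\delta>0$. We choose positive constants $t_0,u_0,s_0$, free of $n$, so that each of the following events has probability at least $1-\delta$.
\begin{itemize}
\item $F_n(G)>t_0$. Letting $u\to\infty$ shows that $F_n(G)\ge|G_g(\infty)|/\psi(0)$, and $G_g(\infty)$ is a nondegenerate normal variable.
\item $\Phi(p_u)\le t_0$ for all $u\le u_0$. The function $p_u$ is $|G(u)|$-close to $p_u^{0,0}$, and $\Phi(p_u^{0,0})=0$. Since $\sup_{u\le u_0}|G(u)|\to0$ as $u_0\downarrow0$, Lemma \ref{lemm:phi} applies.
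\item $\Phi(p_u)\le t_0$ whenever $s(p_u)>s_0$. This follows from \eqref{eq:phibound}.
\end{itemize}
Let $\mathcal U=\{u>u_0:s(p_u)\le s_0\}$. On the three events, $F_n(G)$ equals one of
\[
\sup_{u\in\mathcal U}\frac{m^-(p_u)}{\psi(s(p_u))}\qquad\text{and}\qquad
\sup_{u\in\mathcal U}\frac{-m^+(p_u)}{\psi(s(p_u))}.
\]
Condition on $(G_c,G_g^\circ)$. Changing $\xi$ only adds a constant to each $p_u$, so $s(p_u)$ and $\mathcal U$ stay fixed. Put $b_0=\inf_{u\ge u_0}b(u)$. The first supremum increases in $\xi$ and the second decreases, each at rate at least $b_0/\psi(s_0)$. The density of $\xi$ is below $1/2$. So for all $t$, $\eps>0$ and $n$,
\[
\PP[t\le F_n(G)\le t+\eps]\le3\delta+\eps\,\psi(s_0)/b_0 .
\]
By the portmanteau theorem, no atom of $\mathcal L$ exceeds $3\delta$. Since $\delta$ is arbitrary, there are none.

\medskip
\textit{Step 3: Coverage.}
We use the standard argument with two replicates; see \citet{bk}. Identify $\mathcal L$ with its distribution function, and let $\widehat{\mathcal L}$ be the conditional distribution function of $D(\hQ,\hQ^*)$. By \eqref{eq:three}, at each continuity point $t$ of $\mathcal L$ we have $\E\widehat{\mathcal L}(t)\to\mathcal L(t)$ and
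\[
\E\widehat{\mathcal L}(t)^2=\PP\big[D(\hQ,\hQ^*)\le t,\ D(\hQ,\hQ^{**})\le t\big]\to\mathcal L(t)^2 .
\]
So $\widehat{\mathcal L}(t)\to\mathcal L(t)$ in probability, and $\hat t=O_p(1)$. By Step 2, $\mathcal L$ is continuous. For small $\delta>0$, with probability tending to one $\hat t$ lies between the $(1-\alpha-\delta)$- and $(1-\alpha+\delta)$-quantiles of $\mathcal L$. The coverage event is $\{D(Q,\hQ)\le\hat t\}$, and $D(Q,\hQ)\rightsquigarrow\mathcal L$. This proves (a).

For several curves, take maxima in \eqref{eq:three}; the bounds of Step 2 add up. Without Assumption \ref{assu:noise}, let $t_1$ be the lower $(1-\alpha)$-quantile of $\mathcal L$. We still have $\hat t\ge t_1-\eps/2$ with probability tending to one, and $\liminf\PP[D(Q,\hQ)<t_1+\eps/2]\ge1-\alpha$. This proves the last claim of the theorem for the adaptive band.

\medskip
\textit{Step 4: The plain band.}
Here \eqref{eq:D} holds with $m^\pm(p)=p(0)$ and $\psi\equiv1$, so $\Phi(p)=|p(0)|$. If $Q$ is $L$-Lipschitz, then so is every $p=p_u^{a,v}$. Hence $\Phi(p)\le L|a(u)|+|v(u)|$, and $|\Phi(p)-\Phi(\tilde p)|\le(1+L)\eps$ whenever $\tilde p$ is $\eps$-close to $p$. These two bounds replace Lemma \ref{lemm:phi}. Steps 1--3 now apply, with $s_0=L$ making the third event in Step 2 certain.

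\medskip
\textit{Step 5: Width.}
Let $p(x)=\{\hQ(B+hx)-Q(B)\}/h$. The width of the adaptive band at $B$ is
\[
h\{m^+(p)-m^-(p)+2\hat t\,\psi(s(p))\}.
\]
In both cases of (c), boundedness of $Q$ gives a constant $L'$ with $|Q(B')-Q(B)|\le L'|B'-B|$ for all $B'\in\R$. In the second case $L'$ is uniform over $B$ in the interval. By \eqref{eq:rep}, $|p(x)|\le\kappa(1+|x|)$ for large $n$, with $\kappa$ free of $n$ and $B$. This bounds $m^\pm(p)$ and $s(p)$, and so gives the order $O_p(h)$.

If $Q$ is differentiable at $B$, then by \eqref{eq:rep} $p$ also converges locally uniformly to an affine function of slope $q(B)$. The growth bound makes large $r$ negligible in $s(p)$. Hence $s(p)\to|q(B)|$ and $m^+(p)-m^-(p)\to|q(B)|$. \qed

\subsection{Proof of Proposition \ref{prop:compare}}

(a) We have $|\varphi_w|\le\|w\|_\infty(B_{\max}|\Gamma|+\|q\|_1|C(X)|)$, so $\varphi_w^2$ is uniformly integrable. Pass to a subsequence on which $\Var(\varphi_{w,1}-\varphi_{w,2})$ converges. Use Theorem \ref{theo:clt}(c) and the Lindeberg argument of Lemma \ref{lemm:disp}. They show that the scaled error and two of its half-sample replicates converge to i.i.d.\ nondegenerate centered normal variables. Step 3 of the preceding proof gives the coverage.

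(b) For $l=1,2$, let $f_l^0$ and $f_l^1$ be displacements of $Q_l$ by two elements of $\mathcal C$ whose difference is $(a_l,v_l)$. Put
\[
y_n=\frac{(f_1^1-f_1^0)-(f_2^1-f_2^0)}h,\qquad y=(v_1-q_1a_1)-(v_2-q_2a_2).
\]
We claim that $\sup_{B\ge0}|y_n|\to\|y\|_{L^\infty}$. By the proof of Theorem \ref{theo:clt}(b), $y_n\to y$ locally in $L^1$. So the lower limit is at least $\|y\|_{L^\infty}$.

For the upper limit, take any $B_n\to B_0\in[0,\infty]$. By \eqref{eq:rep} and the Lipschitz property,
\[
(f_l^1-f_l^0)(B_n)/h=v_l(B_n)-\bar q_l\,a_l(B_n)+o(1),
\]
where $\bar q_l$ is the average of $q_l$ over an interval $I_l$ lying within $O(h)$ of $B_n$. If $a_l(B_n)=0$, any such interval will do. If $B_0=0$, then $y_n(B_n)\to0$. Otherwise one derivative, say $q_2$, is continuous near $B_0$; for $B_0=\infty$ it vanishes there. Then $y_n(B_n)$ is within $o(1)$ of the average of $y$ over $I_1$. This proves the claim.

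By Lemma \ref{lemm:disp}, the supremum statistic and two of its replicates converge to i.i.d.\ copies of $\|y\|_{L^\infty}$, where now $(a_l,v_l)_{l=1,2}$ is the joint Gaussian limit. This is a continuous seminorm of a centered Gaussian element of a separable Banach space. A continuous convex function of such an element has no atom except possibly at the left end of its support \citep[Theorem 11.1]{dls}. Here that end is $0$, because a centered Gaussian law charges every ball around the origin. There is no atom at $0$, since the integral of $y$ over some interval is a nondegenerate normal variable. Step 3 of the preceding proof again gives the coverage. \qed

\end{document}
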